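\documentclass[10pt]{amsart}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\stealth}{\operatorname{stealth}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\density}{\operatorname{density}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title[Lattices are not stealthiest for nearly spherical regions]{Lattices are not stealthiest for nearly spherical\\ exclusion regions in high dimensions}
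\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Cohn, and Viazovska conjectured that in all sufficiently high dimensions the stealthiest particle configuration is not a lattice. We prove this statement in every sufficiently high dimension~$d$ after a smooth perturbation, of relative size $O((\log d)/d)$, of the ball from which diffraction is excluded. A perturbation of size $\eps$ lets a periodic configuration beat every lattice by a factor of $(1+\eps)^d d^{-65}$ in density. Replacing $d^{-65}$ by any number greater than~$1$ would prove the conjecture for the ball itself, which remains open. We also construct convex exclusion regions for which a periodic configuration is exponentially better than the formal dual of any packing.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of point particles is stealthy when its diffraction pattern has a hole around the origin, so that it does not scatter long waves \cite{TZS}. The hole is usually required to contain a ball, and the largest radius of such a ball at particle density~$1$ is the stealth radius. For a lattice, this radius is the minimal vector length of the dual lattice. Finding the stealthiest lattice is therefore the same as finding the densest lattice sphere packing, and the basic question is whether other configurations can do better.

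In some low dimensions they cannot. Cohen, Cohn, and Viazovska \cite{CCV} proved that $E_8$ and the Leech lattice are the stealthiest point processes in $\R^8$ and $\R^{24}$, and their bound combined with the auxiliary function of \cite{OpenAI} shows that the triangular lattice is optimal in $\R^2$. They also pointed out a gap in the argument of Morse, Steinhardt, and Torquato \cite{MST} that a lattice is always optimal, and they conjectured the opposite: in every sufficiently high dimension, no lattice is optimal. They gave a periodic configuration in $\R^{20}$ that beats the record lattice, and Park \cite{Park} has since given such examples in dimensions $10$, $11$, and~$12$.

These examples concern fixed dimensions, and comparing with records cannot settle the conjecture. The best lattices known in high dimensions \cite{Klartag,AGZ,GGS} have stealth radius $(1/\sqrt{2\pi e}+o(1))\sqrt d$, whereas the upper bound in \cite[Proposition~3.2]{CCV} is $(1/\pi+o(1))\sqrt d$. One must therefore beat the optimal lattice without knowing even the exponential order of its packing density.

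In this paper we do so when the cutoff wavelength is allowed to depend very slightly on the direction. Let $B$ be the open unit ball in $\R^d$. An \emph{exclusion region} is a nonempty, bounded, open, convex set $K$ with $K=-K$; for non-spherical regions in the physics literature, see \cite{MMST}. We write $\stealth_K(\cC)$ for the largest $r$ such that $\cC$, rescaled to density~$1$, has no diffraction in $rK$ apart from the origin (see Section~\ref{section:background}). Thus $\stealth_B$ is the usual stealth radius. The \emph{radial function} $r_K$ of $K$ is defined by $K=\{tu : |u|=1,\ 0\le t<r_K(u)\}$.

\begin{theorem}\label{theorem:main}
There are positive absolute constants $d_0,\eps_0,C_1,C_2,\dots$ with the following property. For every $d\ge d_0$ and $0<\eps\le\eps_0$, there are an exclusion region $K$ with $B\subseteq K\subseteq(1+\eps)B$ and a periodic configuration $\cC$ in $\R^d$ such that
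\[
\stealth_K(\cC)\ \ge\ (1+\eps)\,d^{-65/d}\,\stealth_K(\Lambda)
\]
for every lattice $\Lambda$. The boundary of $K$ is smooth and positively curved. The function $r_K$ equals $1+\eps$ outside a fraction $2^{-d}$ of all directions, and its $j$-th derivative along every great circle is at most $C_j\eps$ in absolute value.

In particular, when $\eps=66(\log d)/d$ and $d$ is sufficiently large, the stealthiest configuration for $K$ is not a lattice.
\end{theorem}

For fixed $\eps$, the advantage is exponential in $d$ when measured by the density needed to achieve a given cutoff, or equivalently by the parameter $\chi$ of \cite{TZS}. It also cannot be improved much without proving the conjecture. Indeed, $B\subseteq K\subseteq(1+\eps)B$ implies
\[
(1+\eps)^{-1}\stealth_B\le\stealth_K\le\stealth_B,
\]
so if the factor $d^{-65/d}=1-O((\log d)/d)$ could be replaced by any number greater than~$1$, then $\cC$ would beat every lattice for the ball. We have not been able to take this last step, and Theorem~\ref{theorem:main} does not prove the conjecture as it was stated. The region $K$ depends on $d$ and is built around a densest lattice packing.

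The proof starts from that lattice $L$, whatever it may be. We enlarge the ball slightly and press a small dimple into it at each short vector of $L$. Any competitive lattice has many short vectors, and it must fit all of them into the dimples. We then form a union of polynomially many translates of $L^*$ whose form factor vanishes at a random set of short vectors of $L$, and we fill in the corresponding dimples. This set is so unpredictable that no lattice has enough parameters to avoid it.

Cohen, Cohn, and Viazovska also raised, and doubted, the possibility that the stealthiest configuration is always formally dual to a densest sphere packing. Our second theorem shows that no such principle holds for convex exclusion regions, even approximately. Let $\delta(K)$ be the greatest particle density of a packing by translates of $K/2$. Every configuration that has a formal dual satisfies $\stealth_K\le\delta(K)^{1/d}$.

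\begin{theorem}\label{theorem:packing}
There is a constant $c>0$ such that for every sufficiently large $d$, there are an exclusion region $K$ with $B\subseteq K\subseteq1.42B$ and a periodic configuration $\cC$ in $\R^d$ with
\[
\stealth_K(\cC)\ \ge\ (1+c)\,\delta(K)^{1/d}.
\]
\end{theorem}

As a consequence, there are convex bodies that have a tight frame of exponentials with redundancy at most $d$ but only exponentially sparse translative packings (Corollary~\ref{corollary:frames}). By contrast, Lev and Matolcsi \cite{LM} proved that a convex body with an orthogonal basis of exponentials must tile.

Several of our tools are classical. Removing short vectors by passing to a random sublattice goes back to Rogers \cite{Rogers}, testing a random body against a net of linear maps is the method of Gluskin \cite{Gluskin}, and our random configuration is modeled on Dillon's partial spreads \cite{Dillon}. Theorem~\ref{theorem:packing} combines Blichfeldt's averaging argument \cite{Blichfeldt} with the Frankl--Wilson theorem \cite{FW}. The gap it exploits, between orthogonality and coloring for sign vectors, is familiar from quantum communication \cite{BCW}. Related uses of orthogonal sign vectors appear in Tao's counterexample to Fuglede's conjecture \cite{Tao} and in \cite{Park}.

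Section~\ref{section:background} sets up notation, and Section~\ref{section:proof} proves Theorem~\ref{theorem:main}. In Section~\ref{section:extensions} we deduce consequences for periodic packings and for ground states. Section~\ref{section:packing}, which is independent of Sections~\ref{section:proof} and~\ref{section:extensions}, proves Theorem~\ref{theorem:packing}.

\section{Exclusion regions and diffraction}
\label{section:background}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. A lattice has full rank unless we say otherwise, $\covol(L)$ is its covolume, and $L^*$ is its dual.

It is convenient to describe a periodic configuration by the dual $L$ of a lattice of periods. Given a nonempty finite subset $T$ of $\R^d/L^*$, let
\[
\cC=\bigcup_{t\in T}(L^*+t)
\quad\text{and}\quad
F(v)=\sum_{t\in T}e^{2\pi i\langle v,t\rangle}\quad\text{for $v\in L$.}
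\]
Then $\density(\cC)=|T|\covol(L)$. We call $F$ the \emph{form factor}, and the \emph{Bragg peaks} of $\cC$ are the vectors $v\in L\setminus\{0\}$ with $F(v)\ne0$. At density~$1$, the stationary point process obtained by translating $\cC$ at random has structure factor $\sum_{v\in L\setminus\{0\}}|F(v)/|T||^2\delta_v$; see \cite[Section~2]{CCV}.

\begin{definition}
A periodic configuration is \emph{$K$-stealthy} if it has no Bragg peaks in $K$. Its \emph{stealth radius relative to $K$}, denoted $\stealth_K(\cC)$, is the largest $r$ for which its rescaling to density~$1$ is $rK$-stealthy.
\end{definition}

One defines $\stealth_K$ for point processes in the same way, using the structure factor. We need only periodic configurations, since enlarging the class of competitors can only widen the gap to lattices. Rescaling shows that
\begin{equation}\label{eq:scaling}
\stealth_K(\cC)\ge\density(\cC)^{-1/d}\quad\text{if $\cC$ is $K$-stealthy.}
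\end{equation}

A lattice $M$ is \emph{admissible} for $K$ if $M\cap K=\{0\}$, and the \emph{critical determinant} $\Delta(K)$ is the least covolume of an admissible lattice. The minimum exists by Mahler's compactness theorem \cite[Chapter~V]{Cassels}. A lattice $\Lambda$ is $K$-stealthy exactly when $\Lambda^*$ is admissible, and its density is $\covol(\Lambda^*)$. Hence
\begin{equation}\label{eq:lattice}
\stealth_K(\Lambda)\le\Delta(K)^{-1/d}\quad\text{for every lattice $\Lambda$.}
\end{equation}

A \emph{$K$-packing} is a set $\cP$ with $(\cP-\cP)\cap K=\{0\}$, which means that the translates of $K/2$ by $\cP$ are disjoint. Periodic packings come arbitrarily close to the optimal particle density $\delta(K)$, as one sees by repeating a large cubical piece of any packing. If periodic configurations $\cP$ and $\cQ$ are formally dual in the sense of \cite{CKRS}, then their densities are reciprocal and the Bragg peaks of $\cQ$ are the nonzero differences in $\cP$ (see \cite[Section~5.1]{CCV}). In that case $\cQ$ is $K$-stealthy if and only if $\cP$ is a $K$-packing, which gives the bound $\stealth_K(\cQ)\le\delta(K)^{1/d}$ quoted above.

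\section{Proof of the main theorem}
\label{section:proof}

We will prove Theorem~\ref{theorem:main} in the following form.

\begin{theorem}\label{theorem:density}
Let $d$ be sufficiently large and $0<\eps\le\eps_0$. There is an exclusion region $K$, with the geometric properties listed in Theorem~\ref{theorem:main}, such that
\[
\Delta(K)\ge\frac{(1+\eps)^d}{32d^8}\,\Delta(B)
\]
and some $K$-stealthy periodic configuration has density at most $2^{14}d^{56}\Delta(B)$.
\end{theorem}

Throughout this section, $L$ is a lattice with minimal vector length~$1$ and covolume $\Delta(B)$. We take $\eps_0\le1/10$ and set
\[
R=1+\eps,\qquad R'=R-d^{-2},\qquad V=\{v\in L:0<|v|<R\}.
\]
We also fix the parameters
\[
k=d^4,\qquad m=8k^2,\qquad n=k^2p,
\]
where $p$ is a prime with $64k^6\le p\le128k^6$.

We begin with the dimples. Fix once and for all a smooth function $\psi\colon\R\to[0,1]$ with $\psi(t)=0$ for $t\le0.99$ and $\psi(1)=1$. For a subset $\Sigma=-\Sigma$ of $V$, let $K_\Sigma$ be the open star-shaped set with radial function
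\[
r(u)=R-\eps\sum_{v\in\Sigma}\psi\big(\langle u,v\rangle/|v|\big).
\]

\begin{lemma}\label{lemma:dimples}
If $\eps_0$ is a sufficiently small absolute constant and $d$ is sufficiently large, then $K_\Sigma$ is an exclusion region with the geometric properties listed in Theorem~\ref{theorem:main}. It contains no point of $\Sigma$, and every point of $RB\setminus K_\Sigma$ is within distance $1/5$ of $\Sigma$.
\end{lemma}

\begin{proof}
Suppose $v\in V$, $1\le|\xi|\le R$, and $\langle\xi,v\rangle\ge0.99|\xi||v|$. Then
\begin{equation}\label{eq:dimple}
|\xi-v|^2\le(|\xi|-|v|)^2+0.02|\xi||v|\le0.01+0.0242<1/25.
\end{equation}
Distinct points of $V$ are at distance at least~$1$, so the spherical caps $\langle u,v\rangle\ge0.99|v|$ for $v\in V$ are disjoint. Hence $1\le r\le R$, and $r(v/|v|)=1\le|v|$ for $v\in\Sigma$, which shows that $v\notin K_\Sigma$. If $\xi\in RB\setminus K_\Sigma$, then $|\xi|\ge1$ and $r(\xi/|\xi|)<R$, so \eqref{eq:dimple} applies to some $v\in\Sigma$.

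Comparing volumes gives $|V|\le(2R+1)^d\le3.2^d$. The sine of the angular radius of each cap is less than $1/7$, so each cap occupies at most a fraction $7^{1-d}$ of the sphere. Together they occupy at most $2^{-d}$ when $d$ is large.

Along a great circle parametrized by arc length $\theta$, the quantity $\langle u,v\rangle/|v|$ has the form $a\cos(\theta-\theta_0)$ with $|a|\le1$. Since the caps are disjoint, the chain rule gives $|r^{(j)}|\le C_j\eps$, where $C_j$ depends only on $\psi$ and $j$. For small $\eps_0$ we therefore have $r^2+2(r')^2-rr''>0$. Thus every section of $K_\Sigma$ by a two-dimensional subspace is convex with positively curved boundary. Any two points lie in such a subspace, as does any boundary point together with a tangent direction there. It follows that $K_\Sigma$ is convex with positively curved boundary.
\end{proof}

Every lattice that is admissible for $K_\Sigma$ has minimal length at least~$1$. We call a lattice of minimal length at least~$1$ \emph{rich} if it has at least $m$ pairs $\pm x$ of nonzero vectors in $R'B$. The optimality of $L$ is used only to dispose of the lattices that are not rich.

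\begin{lemma}\label{lemma:poor}
If $M$ has minimal length at least~$1$ and is not rich, then
\[
\covol(M)\ge\frac{R^d\Delta(B)}{4m}.
\]
\end{lemma}

\begin{proof}
Choose a prime $q$ with $m\le q\le2m$ and a uniformly random homomorphism $M\to\F_q$. The nonzero vectors in $M\cap R'B$ are primitive because $R'<2$, so each lies in the kernel with probability $1/q$. The expected number of pairs in the kernel is less than~$1$. Some sublattice of index at most $2m$ is therefore admissible for $R'B$, and
\[
2m\covol(M)\ge(R')^d\Delta(B)\ge R^d(1-d^{-2})^d\Delta(B)\ge R^d\Delta(B)/2.\qedhere
\]
\end{proof}

The next lemma reduces all the rich lattices to a short list of conditions on $\Sigma$.

\begin{lemma}\label{lemma:list}
There is a family $\cA$ of at most $\exp(4d^3\log d)$ subsets of $V$, each consisting of $m$ vectors no two of which are equal or opposite, with the following property. For every $\Sigma$, if some rich lattice is admissible for $K_\Sigma$, then $\Sigma$ contains a member of $\cA$.
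\end{lemma}

\begin{proof}
Let $M$ be rich, and let $M'$ be the subgroup generated by $M\cap R'B$. It is a lattice of some rank $j\le d$, and it contains $j$ linearly independent vectors of length less than~$2$. It therefore has a basis $b_1,\dots,b_j$ with $|b_i|\le2d$ (see \cite[Chapter~V, Lemma~8]{Cassels}). Fix one such basis for each $M$.

The covolume of $M'$ in its span is at least the volume of a $j$-dimensional ball of radius $1/2$, and hence at least $j^{-j/2}$. If $x=\sum_ic_ib_i\in M\cap R'B$, then Cramer's rule and Hadamard's inequality give
\[
|c_i|\le2(2d)^{j-1}j^{j/2}\le d^{2d}.
\]

Partition $\R^d$ into a grid of cubes of side $d^{-3d}$. Say that two rich lattices have the same \emph{type} if they have the same $j$ and their corresponding basis vectors lie in the same cubes. The number of types is at most $d\,(d^{3d+2})^{d^2}\le\exp(4d^3\log d)$. Suppose $M$ and $\widetilde M$ have the same type and $x=\sum_ic_ib_i\in M\cap R'B$. Then $\tilde x=\sum_ic_i\tilde b_i\in\widetilde M$ satisfies
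\begin{equation}\label{eq:net}
|x-\tilde x|\le d\cdot d^{2d}\cdot\sqrt d\,d^{-3d}\le d^{-2}.
\end{equation}

For each type, choose a representative $M$ and nonzero vectors $x_1,\dots,x_m\in M\cap R'B$, no two of which are equal or opposite. If each $x_i$ is within distance $1/4$ of some $v_i\in V$, put $\{v_1,\dots,v_m\}$ into $\cA$. The vectors $v_i$ are uniquely determined, and $v_i\ne\pm v_l$ for $i\ne l$ because $|x_i\mp x_l|\ge1$. These choices do not involve $\Sigma$.

Now suppose $\widetilde M$ has this type and is admissible for $K_\Sigma$. By \eqref{eq:net}, each $\tilde x_i$ is a nonzero point of $RB$, and it lies outside $K_\Sigma$. By Lemma~\ref{lemma:dimples}, it is within $1/5$ of a point of $\Sigma$, and so $x_i$ is within $1/4$ of that point. Thus this type did contribute a set to $\cA$, and that set is contained in $\Sigma$.
\end{proof}

It remains to construct a form factor that vanishes somewhere on every member of $\cA$. The failure probability for a single member must be far smaller than $e^{-d^2}$, although the configuration may use only polynomially many translates. The following lemma provides such a bound.

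\begin{lemma}\label{lemma:cancellation}
Let $v_1,\dots,v_m\in\F_p^d$ be pairwise linearly independent, let $h_1,\dots,h_n$ be independent, uniformly random linear forms on $\F_p^d$, and let $N_j$ be the number of indices $i$ with $h_i(v_j)=0$. Then
\[
\Prob[\text{$N_j\ne k^2$ for all $j$}]\le64k^4e^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\mu=k^2=n/p$. We first replace the number of forms by a Poisson random variable with mean $n$. Let $Y_j$ count the forms that vanish on $v_j$ and on none of the other vectors. Call a form a \emph{collision} if it vanishes on at least two of them. The variables $Y_1,\dots,Y_m$ are Poisson, and they are independent of each other and of the collection of collisions.

A random form vanishes on one given vector with probability $p^{-1}$, and on two with probability $p^{-2}$. Since $p\ge\mu m^2$, the mean $\lambda_j$ of $Y_j$ satisfies
\[
\mu-1\le n\big(p^{-1}-mp^{-2}\big)\le\lambda_j\le\mu,
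\]
and the number of collisions is Poisson with mean at most $nm^2p^{-2}\le1$. The probability of more than $k$ collisions is therefore at most $1/k!\le e^{-k}$.

We claim that
\begin{equation}\label{eq:poisson}
\Prob[Y_j=y]\ge\frac1{8k}\quad\text{for all integers $y$ with $\mu-k\le y\le\mu$.}
\end{equation}
The function $\lambda\mapsto e^{-\lambda}\lambda^{\mu-1}$ decreases for $\lambda\ge\mu-1$, so Stirling's bound gives
\[
\Prob[Y_j=\mu-1]\ge\frac{e^{-\mu}\mu^\mu}{\mu!}\ge\frac1{ek}.
\]
Moving up to $y=\mu$ multiplies this probability by $\lambda_j/\mu\ge1/e$. Moving down takes at most $k-1$ steps, each of which multiplies it by at least $1-1/k$, and $(1-1/k)^{k-1}\ge1/e$. Because $e^2<8$, this proves \eqref{eq:poisson}.

Condition on the collisions, and suppose there are at most $k$ of them. Then $N_j=Y_j+c_j$ for constants $0\le c_j\le k$. By \eqref{eq:poisson} and independence, the conditional probability that no $N_j$ equals $\mu$ is at most $(1-1/(8k))^m\le e^{-k}$. The total failure probability in the Poisson model is thus at most $2e^{-k}$.

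The original model is obtained by conditioning on there being exactly $n$ forms, an event of probability at least $1/(e\sqrt n)$. Since $n\le128k^8$, the failure probability there is at most $2e\sqrt n\,e^{-k}\le64k^4e^{-k}$.
\end{proof}

We can now assemble the configuration.

\begin{proof}[Proof of Theorem~\ref{theorem:density}]
Choose $t_1,\dots,t_n$ independently and uniformly from $p^{-1}L^*/L^*$. The maps $h_i(v)=p\langle v,t_i\rangle\bmod p$ are then independent, uniformly random linear forms on $L/pL\cong\F_p^d$. Let
\[
T=\{jt_i:1\le i\le n,\ 1\le j\le p-1\}
\quad\text{and}\quad
\cC=\bigcup_{t\in T}(L^*+t).
\]
In other words, $\cC$ is a union of $n$ random superlattices of $L^*$, with $L^*$ itself removed. The $n(p-1)$ listed elements of $T$ are distinct except with probability at most $n^2p^{1-d}\le p^{5-d}$. When they are distinct,
\[
F(v)=\sum_{i=1}^n\sum_{j=1}^{p-1}e^{2\pi\sqrt{-1}\,jh_i(v)/p}=p\,\#\{i:h_i(v)=0\}-n.
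\]
Thus $F(v)=0$ exactly when $k^2$ of the forms vanish on $v$.

To apply Lemma~\ref{lemma:cancellation}, we check that vectors $v,w\in V$ with $v\ne\pm w$ are linearly independent modulo $pL$. They are primitive, and hence not parallel. The points of $L$ in their span form a planar lattice of minimal length at least~$1$, whose covolume is at least $\sqrt3/2$. The parallelogram spanned by $v$ and $w$ has area less than $R^2<\sqrt3$. Therefore $v,w$ form a basis of this planar lattice, and they extend to a basis of $L$.

By Lemmas~\ref{lemma:list} and~\ref{lemma:cancellation}, the probability that $T$ has a repetition or that $F$ has no zero on some member of $\cA$ is at most
\[
p^{5-d}+64d^{16}\exp\big(4d^3\log d-d^4\big),
\]
which is less than~$1$ for large $d$. Fix an outcome for which neither happens, and let
\[
\Sigma=\{v\in V:F(v)\ne0\}\quad\text{and}\quad K=K_\Sigma.
\]

The Bragg peaks of $\cC$ in $RB$ are the points of $\Sigma$, so $\cC$ is $K$-stealthy by Lemma~\ref{lemma:dimples}. Its density is
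\[
n(p-1)\Delta(B)\le k^2(128k^6)^2\Delta(B)=2^{14}d^{56}\Delta(B).
\]
On the other hand, $\Sigma$ contains no member of $\cA$, so no rich lattice is admissible for $K$. Lemma~\ref{lemma:poor} now gives $\Delta(K)\ge R^d\Delta(B)/(32d^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For large $d$, Theorem~\ref{theorem:density} gives
\begin{equation}\label{eq:gain}
\frac{\Delta(K)}{\density(\cC)}\ge\frac{(1+\eps)^d}{2^{19}d^{64}}\ge(1+\eps)^dd^{-65}.
\end{equation}
Taking $d$-th roots and applying \eqref{eq:scaling} and \eqref{eq:lattice} proves the stated inequality. When $\eps=66(\log d)/d$, the right side of \eqref{eq:gain} is $d^{1-o(1)}>1$.
\end{proof}

Note that the proof uses nothing about the structure of $L$ or the size of $\Delta(B)$. Note also that $\cC$ consists of at most $2^{14}d^{56}$ translates of a lattice, even when its advantage is exponential.

\section{Extensions to related problems}
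\label{section:extensions}

In this section $K$ and $\cC$ are as in Theorem~\ref{theorem:density}, and $G=(1+\eps)^dd^{-65}$.

\subsection{Periodic packings}

The $20$-dimensional example in \cite{CCV} is formally dual to a packing that consists of four translates of a lattice. For the region $K$, examples of this kind would need exponentially many translates to compete with $\cC$.

\begin{corollary}
If $\cQ$ is formally dual to a union of $s$ translates of a lattice, then
\[
\stealth_K(\cC)\ge(G/s)^{1/d}\stealth_K(\cQ).
\]
\end{corollary}

\begin{proof}
Rescale $\cQ$ to density~$1$, let $\cP$ be its formal dual, and let $r=\stealth_K(\cQ)$. Then $r^{-1}\cP$ is a $K$-packing of density $r^d$. Its underlying lattice is admissible for $K$, so $r^d\le s/\Delta(K)$. Now apply \eqref{eq:scaling} and \eqref{eq:gain}.
\end{proof}

\subsection{Energy minimization}

Stealthy configurations are the ground states of positive-definite, band-limited pair potentials \cite{Suto,TZS}. Let $g\colon[0,\infty)\to[0,\infty)$ be smooth, constant near~$0$, positive on $[0,1)$, and zero on $[1,\infty)$. Define a real, even Schwartz function $\phi$ by
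\[
\widehat\phi(tu)=g\big(t/r_K(u)\big)\quad\text{for $t\ge0$ and $|u|=1$.}
\]
The \emph{energy} $E_\phi(\cQ)$ of a periodic configuration is the average over $x\in\cQ$ of $\sum_{y\in\cQ\setminus\{x\}}\phi(x-y)$. Although $\widehat\phi$ is a small perturbation of a radial function, lattices fail to minimize this energy over a range of densities that is exponentially long when $\eps$ is fixed.

\begin{corollary}
Let $\density(\cC)\le\rho<G\density(\cC)$. Among periodic configurations of density $\rho$, the energy $E_\phi$ attains a minimum, and no lattice attains it.
\end{corollary}

\begin{proof}
If $\cQ$ has density $\rho$ and form factor $F$, then Poisson summation gives
\[
E_\phi(\cQ)=\rho\widehat\phi(0)-\phi(0)+\rho\sum_v|F(v)/F(0)|^2\,\widehat\phi(v),
\]
where $v$ runs over the Bragg peaks. The sum is nonnegative, and it vanishes exactly when $\cQ$ is $K$-stealthy. Compressing $\cC$ to density $\rho$ moves its Bragg peaks radially outward, so the result is still $K$-stealthy. No lattice of density $\rho$ is $K$-stealthy, because $\rho<\Delta(K)$ by \eqref{eq:gain}.
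\end{proof}

\section{A configuration that beats the dual of every packing}
\label{section:packing}

General packings have too many parameters for the counting argument of Section~\ref{section:proof}. To prove Theorem~\ref{theorem:packing}, we will instead show that a dense $K$-packing must contain a large finite cluster that is close to a subset of a fixed lattice, and then bound such clusters combinatorially. We reuse the letters $L$, $K$, $R$, $\Sigma$, and $n$ with new meanings. Throughout, $d$ is sufficiently large, $\omega=\vol(B)$, and implied constants are absolute.

\subsection{The configuration and the exclusion region}

Let $f(x)$ be $1$ for $|x|<1$, $|x|^{-d}/d$ for $1\le|x|<2$, and $0$ otherwise. Then $\int f=(1+\log2)\omega$. Siegel's mean value theorem \cite{Siegel} says that $\sum_{v\in L\setminus\{0\}}f(v)$ has mean $\int f/\covol(L)$ over the lattices of a given covolume, so this sum is less than~$1$ for some lattice $L$ of covolume $2\omega$. This lattice has minimal length at least~$1$ and satisfies
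\begin{equation}\label{eq:L}
\sum_{v\in L,\ 0<|v|<2}|v|^{-d}\le d.
\end{equation}

Choose an odd prime $q$ such that $n=4q$ satisfies $10^{-8}d/2\le n\le10^{-8}d$. Pick $t_1,\dots,t_n$ independently and uniformly from $\frac12L^*/L^*$, and define a homomorphism $h\colon L\to\F_2^n$ by $h(v)=(2\langle v,t_i\rangle\bmod2)_{i=1}^n$. A nonzero vector of length less than~$2$ is not in $2L$, so its image is uniformly distributed. By Markov's inequality, we can fix distinct $t_1,\dots,t_n$ for which
\begin{equation}\label{eq:kernel}
\sum_{v\in L,\ 0<|v|<2,\ h(v)=0}|v|^{-d}\le2^{1-n}d.
\end{equation}

The configuration $\cC=\bigcup_i(L^*+t_i)$ has density $2n\omega$ and form factor $n-2\wt(h(v))$, where $\wt$ denotes Hamming weight. Its set of Bragg peaks is
\[
\Sigma=\{v\in L\setminus\{0\}:\wt(h(v))\ne n/2\}.
\]
Let $R=\sqrt{2.002}<1.42$, and set
\[
K'=\{\xi\in\R^d:\text{$\langle\xi,v\rangle<|v|^2$ for all $v\in\Sigma$}\}
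\quad\text{and}\quad K=K'\cap RB.
\]
The set $K'$ is a bounded open polytope, because $\Sigma$ contains $2L\setminus\{0\}$. Both $K'$ and $K$ are exclusion regions that contain $B$ and avoid $\Sigma$. By \eqref{eq:scaling}, Theorem~\ref{theorem:packing} follows from the next result, with $c=10^{-10}$.

\begin{theorem}\label{theorem:product}
We have $\density(\cC)\,\delta(K)=O(d^32^{-0.18n})$.
\end{theorem}

The combinatorial input is the following form of the Frankl--Wilson theorem \cite{FW}, whose short proof we recall.

\begin{lemma}\label{lemma:FW}
A subset of $\{0,1\}^n$ with no two elements at Hamming distance $n/2$ has at most $4\cdot2^{0.82n}$ elements.
\end{lemma}

\begin{proof}
Split the set into four classes according to the first coordinate and the parity of the weight. Within a class, the distance $D(x,y)$ between distinct elements is even, less than $4q$, and different from $2q$, so it is not divisible by $q$. The functions $y\mapsto1-D(x,y)^{q-1}$ with values in $\F_q$, for $x$ in the class, are therefore linearly independent. Each is a multilinear polynomial of degree less than $q$ on $\{0,1\}^n$. Thus the class has at most $\sum_{i<n/4}\binom ni\le2^{0.82n}$ elements.
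\end{proof}

\subsection{Short differences in a packing}

For each $\xi\in RB\setminus K$, choose $v(\xi)\in\Sigma$ with $\langle\xi,v(\xi)\rangle\ge|v(\xi)|^2$, in such a way that $v(-\xi)=-v(\xi)$. Let $e(\xi)=\xi-v(\xi)$ be the error. Then $\langle e(\xi),v(\xi)\rangle\ge0$, so $|v(\xi)|^2+|e(\xi)|^2\le|\xi|^2$. It follows that $|v(\xi)|<2$, that $|e(\xi)|^2<1.002$, and that
\begin{equation}\label{eq:error}
|\xi|^{-d}\le|v(\xi)|^{-d}\big(1-|e(\xi)|^2/R^2\big)^{d/2}.
\end{equation}

To control large errors, we use two bounds on the maximal size $A(d,\theta)$ of a spherical code in $\R^d$ with minimal angle $\theta$. Rankin \cite{Rankin} proved that $A(d,\pi/2)=2d$ and that, for fixed $0<\theta<\pi/2$,
\[
A(d,\theta)\le e^{o(d)}\big(\sqrt2\sin(\theta/2)\big)^{-d}.
\]
Kabatiansky and Levenshtein \cite{KL} proved that, with $s=\sin\theta$,
\[
\frac1d\log A(d,\theta)\le\frac{1+s}{2s}\log\frac{1+s}{2s}-\frac{1-s}{2s}\log\frac{1-s}{2s}+o(1).
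\]

\begin{lemma}\label{lemma:tail}
If the points of $Y\subseteq\R^d$ are at mutual distance at least~$1$, then
\[
\sum_{y\in Y,\ 1/9\le|y|^2\le1.002}\big(1-|y|^2/R^2\big)^{d/2}\le e^{-d/200}.
\]
\end{lemma}

\begin{proof}
Lifting a ball to a hemisphere does not decrease distances. For $u\ge1/2$, the number of $y\in Y$ with $|y|^2\le u$ is therefore at most $A(d+1,\theta)$, where $\sin(\theta/2)=1/(2\sqrt u)$. At $u=1.002$, the Kabatiansky--Levenshtein exponent is less than $0.28$, and $e^{0.56}<1.76$. Together with Rankin's bounds and monotonicity, this shows that for each fixed $u\le1.002$ the number of such points is at most $e^{o(d)}M(u)^{d/2}$, where
\[
M(u)=\min\big(\max(1,2u),\,1.76\big).
\]
On $[1/9,1.002]$, the continuous function $M(u)(1-u/R^2)$ is largest at $u=0.88$, where it is less than $0.987$. Dividing this interval into a fixed number of sufficiently short pieces bounds the sum by $0.99^{d/2}\le e^{-d/200}$.
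\end{proof}

Let $\cP$ be a periodic $K$-packing. Call a nonzero difference $\xi\in\cP-\cP$ \emph{near} if $|\xi|<R$ and \emph{far} otherwise. A near difference lies in $RB\setminus K$, and we call it \emph{good} if $|e(\xi)|<1/3$ and $h(v(\xi))\ne0$.

\begin{lemma}\label{lemma:near}
For every $x\in\cP$,
\[
\sum_{\substack{\xi\in\cP-x\\ \text{near}}}|\xi|^{-d}\le2d
\qquad\text{and}\qquad
\sum_{\substack{\xi\in\cP-x\\ \text{near, not good}}}|\xi|^{-d}\le5d\,2^{-n}.
\]
\end{lemma}

\begin{proof}
Group the differences by the value $v$ of $v(\xi)$. Within a group the errors are at mutual distance at least~$1$, because $B\subseteq K$, so at most one of them has length less than $1/3$. By \eqref{eq:error} and Lemma~\ref{lemma:tail}, the remaining terms contribute at most $e^{-d/200}|v|^{-d}$, and the whole group contributes at most $2|v|^{-d}$. The first bound now follows from \eqref{eq:L}. By \eqref{eq:L} and \eqref{eq:kernel}, the second sum is at most $de^{-d/200}+2^{2-n}d\le5d\,2^{-n}$.
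\end{proof}

\begin{lemma}\label{lemma:cluster}
If all nonzero differences in a subset $S$ of $\cP$ are good, then $|S|\le4\cdot2^{0.82n}$.
\end{lemma}

\begin{proof}
Fix $x_0\in S$. Let $w_{x_0}=0$, and let $w_x=v(x-x_0)$ for the other $x\in S$. For distinct $x,y\in S$, the lattice vector $w_x-w_y-v(x-y)$ is a signed sum of at most three errors. Its length is less than~$1$, so it is zero. Hence $h(w_x)-h(w_y)=h(v(x-y))$, which is nonzero and does not have weight $n/2$. Lemma~\ref{lemma:FW} therefore applies to the distinct vectors $h(w_x)$.
\end{proof}

\subsection{Finding a large cluster}

We now locate a large set $S$ by looking in a random ball.

\begin{proof}[Proof of Theorem~\ref{theorem:product}]
Let $\cP$ be a periodic $K$-packing, and write its density as $\rho/\omega$. Choose $z$ uniformly modulo the periods of $\cP$, and let $N_s$ be the number of points of $\cP$ in $z+sB$. Then $\E[N_s]=\rho s^d$. Let $I_s(t)$ be $1/\omega$ times the volume of the intersection of two balls of radius $s$ whose centers are at distance $t$. For any set $Z$, the expected number of ordered pairs of points of $\cP$ in $z+sB$ with difference in $Z$ is the average over $x\in\cP$ of
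\begin{equation}\label{eq:pairs}
\rho\sum_{\xi\in(\cP-x)\cap Z}I_s(|\xi|).
\end{equation}
For $0<t<2s$, the intersection lies in a ball of radius $\sqrt{s^2-t^2/4}$, so
\begin{equation}\label{eq:overlap}
I_s(t)\le(s^2-t^2/4)^{d/2}\le s^{2d}t^{-d}.
\end{equation}

We use the two radii $a=\sqrt{1.0004}$ and $b=\sqrt{1.0008}$. They satisfy
\[
2a^2-b^2=1,\qquad 2b^2<R^2,\qquad a^d\le b^d\le2^{-n}a^{2d},
\]
where the last inequality holds because $a^4/b^2>1+10^{-7}$ and $n\le10^{-8}d$.

Among any $N$ points in a ball of radius $b$, the squared distances between ordered pairs sum to at most $2b^2N^2$. At least $(1-2b^2/R^2)N^2$ of the ordered pairs are therefore equal or have a near difference. Combining this fact with \eqref{eq:pairs}, \eqref{eq:overlap}, and Lemma~\ref{lemma:near} gives
\begin{equation}\label{eq:second}
\E[N_b^2]=O\big(\rho b^d+d\rho b^{2d}\big)=O\big(d\rho b^{2d}\big).
\end{equation}

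Next we show that far differences are rare in the smaller ball. Let $R\le t<2a$. The intersection that defines $I_b(t)$ contains two cones of height $b-t/2\ge b-a$ over a $(d-1)$-dimensional ball of radius $\sqrt{b^2-t^2/4}$. The volume of the unit ball decreases with the dimension when $d$ is large, so $(b^2-t^2/4)^{d/2}=O(d\,I_b(t))$. The ratio $(a^2-t^2/4)/(b^2-t^2/4)$ decreases in $t$, and it equals $b^{-2}$ at $t^2=2b^2$. Hence
\[
I_a(t)=O\big(d\,b^{-d}I_b(t)\big)
\]
for $R\le t<2a$, and trivially also for $t\ge2a$. By \eqref{eq:pairs} and \eqref{eq:second}, the expected number of ordered pairs in $z+aB$ with far difference is $O(d^2\rho b^d)=O(d^22^{-n}\rho a^{2d})$.

Let $W$ be the number of ordered pairs of distinct points of $\cP$ in $z+aB$ whose difference is not good. We have just bounded the far pairs, and \eqref{eq:pairs}, \eqref{eq:overlap}, and Lemma~\ref{lemma:near} bound the near ones. Since $\E[N_a]=\rho a^d\le2^{-n}\rho a^{2d}$, we obtain
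\[
\E[N_a+W]=O\big(d^22^{-n}\rho a^{2d}\big).
\]

By Tur\'an's theorem, a graph with $N\ge1$ vertices and $W/2$ edges has an independent set of size at least $N^2/(N+W)$. Lemma~\ref{lemma:cluster} therefore implies that $N_a^2\le4\cdot2^{0.82n}(N_a+W)$ for every $z$. Taking expectations gives
\[
\rho^2a^{2d}\le\E[N_a^2]=O\big(d^22^{-0.18n}\rho a^{2d}\big).
\]
Thus $\rho=O(d^22^{-0.18n})$, and $\density(\cC)\density(\cP)=2n\rho=O(d^32^{-0.18n})$. Taking the supremum over $\cP$ completes the proof.
\end{proof}

\subsection{Tight frames of exponentials}

A periodic configuration $\cC$ gives a \emph{tight frame of exponentials} for a bounded open set $\Omega$ if
\begin{equation}\label{eq:frame}
\sum_{x\in\cC}|\widehat f(x)|^2=\density(\cC)\int|f|^2
\end{equation}
for all $f\in L^2(\Omega)$. The \emph{redundancy} of the frame is $\density(\cC)/\vol(\Omega)$. Taking $f$ to be one of the exponentials shows that the redundancy is at least~$1$, with equality exactly for an orthogonal basis.

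\begin{corollary}\label{corollary:frames}
For every sufficiently large $d$, there is a centrally symmetric convex polytope in $\R^d$ that has a tight frame of exponentials with redundancy at most $d$, but whose packings by translates cover at most a fraction $(1+c)^{-d}$ of space.
\end{corollary}

\begin{proof}
Let $\Omega=K'/2$. If $f$ is smooth and compactly supported in $\Omega$, then the Fourier transform of $|\widehat f|^2$ is supported in $\Omega-\Omega=K'$. Because $\cC$ is $K'$-stealthy, Poisson summation gives \eqref{eq:frame}, which extends to $L^2(\Omega)$ by continuity. The set $\Omega$ contains the open Voronoi cell of $L$, so the redundancy is at most $n\le d$. Finally, $\vol(\Omega)\le\density(\cC)$ and $\delta(K')\le\delta(K)$. The fraction of space covered by a packing is therefore at most $\density(\cC)\,\delta(K)\le(1+c)^{-d}$, by Theorem~\ref{theorem:product}.
\end{proof}

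\section*{Use of artificial intelligence}

The arguments and the text of this paper were produced by an AI model. None of the proofs relies on a computer calculation.

\end{document}
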